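# Finite-size scaling without vortex corrections in two-dimensional superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive two finite-size relations for the two-dimensional $x-y$ model in which the slowly decaying corrections due to vortex pairs cancel to all orders. The first is a sum rule for the winding of Monte Carlo clusters on a periodic lattice. It locates the Kosterlitz-Thouless temperature $T_c$ without the usual series in $1/\ln L$. The second holds throughout the superfluid phase. It gives the helicity modulus of the infinite system as $2T/\alpha_L$, where $\alpha_L$ is the twist at which two levels cross on a cylinder of circumference $L$. Neither relation contains a fitting parameter. On suitably tilted lattices the remaining error is of order $L^{-4}$, up to logarithmic factors. The derivation combines exact lattice identities with the standard renormalization group description of the model.

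## 1 Introduction

At long distances a thin film of superfluid $^4He$ is described by the phase of its order parameter, and hence by the $x-y$ model. The superfluid density is proportional to the helicity modulus $\Upsilon$. In the Kosterlitz-Thouless-Nelson theory [1] the ratio $K=T/\Upsilon$ and the vortex fugacity $y$ depend on the scale $l=\ln L$ through

$$\frac{dK}{dl}=4\pi^3y^2,\qquad \frac{dy}{dl}=\Big(2-\frac{\pi}{K}\Big)y . \tag{1}$$

For $T\le T_c$ the ratio tends to a limit $K_\infty(T)$. Near the transition $K_\infty\simeq\frac\pi2[1-b(1-T/T_c)^{1/2}]$. We write $D=\pi/K_\infty\ge2$ for the scaling dimension of a vortex.

Schultka and Manousakis [2] solved (1) at finite $L$ and used the solution to extrapolate cluster Monte Carlo data, obtaining $K_\infty(T)$ and $T_c=0.895(4)$. The leading correction is proportional to $L^{4-2D}$ below $T_c$, and to $1/\ln L$ at $T_c$ [3]. It is the first term of an infinite series in powers of $L^{4-2D}$, and every exponent in this series vanishes as $T\to T_c$.

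Later work refined the first few terms. Hasenbusch [4] included the winding configurations, and Pelissetto and Vicari [5] obtained the subleading logarithms. Any truncation, however, leaves an error which at $T_c$ is an inverse power of $\ln L$. Large simulations have given the incompatible values $T_c=0.89289(6)$ and $0.8935(1)$ [6], and recent work with twisted partition functions still extrapolates in $1/\ln^2L$ [7].

The exception is level spectroscopy [8], which locates $T_c$ from a degeneracy of the transfer matrix. With it Ueda and Oshikawa [9] found $T_c=0.892943(2)$. Its finite-size error is of order $L^{-2}$. It requires the spectrum, and the degeneracy holds only at $T_c$. Away from $T_c$ the running couplings have been extracted through second order [9].

In this paper we remove the whole vortex series, both at $T_c$ and below it. Let $\varphi$ be the angle between a period of the system and a lattice axis. Throughout, $O(\cdot)$ allows for powers of $\ln L$.

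Our first result concerns the $L\times L$ torus. Build the usual embedded Ising clusters for each of the two spin components, and let $r_1,r_2\in\{0,1,2\}$ be the numbers of independent directions in which they wind. Then

$$W(L,T)\equiv\big\langle 2^{\,2-r_1-r_2}\big\rangle=1+O\big(|\cos4\varphi|\,L^{-2}+L^{-4}\big)\qquad\text{at }T=T_c, \tag{2}$$

while $\partial W/\partial T$ grows as $\ln L$.

Our second result concerns an infinite cylinder of circumference $L$. Let $f(\alpha)$ be the free energy cost per unit length, in units of $T$, of a twist $\alpha$ around the cylinder. Let $\xi_2$ be the correlation length of $e^{2i\theta}$ along the untwisted cylinder. If $\alpha_L$ solves $f(\alpha_L)=1/\xi_2$, then

$$\cos\alpha_L=\cos 2K_\infty(T)+O\big(|\cos4\varphi|\,L^{2-2D}+L^{-4}\big)\qquad\text{for }T\le T_c . \tag{3}$$

We give lattices on which both errors are $O(L^{-4})$.

Several ingredients are known. The $SU(2)$ symmetry of the critical trajectory goes back to Ref. [10]. Its realization with antiperiodic boundary conditions, which gives the case $\alpha_L=\pi$ of (3), is due to Nomura and Kitazawa [8]. The $L=\infty$ limit of (2) expresses the self-duality of the fixed point under $Z_2\times Z_2$ gauging [11]. Locating a transition by an identity among winding probabilities is the idea behind the critical polynomial of the Potts model [12]. Equation (3) rests on a quantum group degeneracy of the XXZ chain [13]. To our knowledge the finite-size sum rule (2), the determination of $K_\infty(T)$ by (3), and the $L^{-4}$ convergence are new.

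Section 2 gives the definitions and states our one assumption. In sections 3 and 4 we show that the vortex corrections cancel in (2) and (3). In section 5 we estimate the remaining corrections, and the last section is a summary.

## 2 Formulation and cluster representation

We take $\mathcal H=-\sum_{\langle ij\rangle}\vec s_i\cdot\vec s_j$ on the square lattice, with $\vec s=(\cos\theta,\sin\theta)$ and $\beta=1/T$. The cylinder is obtained by identifying sites which differ by an integer vector $\vec\ell_1=(a_1,a_2)=L(\cos\varphi,\sin\varphi)$. The torus has the further period $\vec\ell_2=(-a_2,a_1)$.

Consider the symmetries $P:\theta\to\theta+\pi$ and $C:\theta\to-\theta$. They generate the group $G=\{1,P,C,PC\}$ of independent sign changes of the two spin components. A twisted boundary condition on the torus is a homomorphism $\chi$ from the lattice of periods to $G$. There are sixteen of these. We call their partition functions $Z_\chi$, and the periodic one $Z$.

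All the ratios $Z_\chi/Z$ can be measured in the periodic system with Wolff's embedding [14]. Given the spins, and independently for $\mu=1,2$, occupy each bond with probability

$$p^\mu_{ij}=1-\exp\big[-2\beta\max(0,s_i^\mu s_j^\mu)\big]. \tag{4}$$

The winding vectors of the closed occupied paths of type $\mu$, taken modulo 2, span a subspace of $Z_2^2$. We define $r_\mu$ as its dimension.

To relate $r_\mu$ to the twists, write $s_i^\mu=\sigma_i^\mu|s_i^\mu|$ and $\kappa=\beta|s_i^\mu s_j^\mu|$. A twist puts a sign $\epsilon$ on the bonds which cross a seam. For each component the bond weight is

$$e^{\kappa\epsilon\sigma_i\sigma_j}=e^{-\kappa}\big[1+(e^{2\kappa}-1)\,\delta_{\epsilon\sigma_i\sigma_j,1}\big].$$

We expand the product over bonds and sum over the $\sigma$'s. If the product of the $\epsilon$'s is $+1$ on every closed occupied path, the result is the same as without the twist. Otherwise it is zero. For component $\mu$, exactly $2^{2-r_\mu}$ of the four twists pass this test. Therefore, exactly and at every temperature,

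$$W(L,T)=\frac1{4Z}\sum_\chi Z_\chi . \tag{5}$$

For large $L$ we use the standard scaling description, of which (1) is the lowest order [1, 5, 15]. The model is a free field with stiffness $1/K$, perturbed by $-y\int(V+V^\dagger)$, where $V$ creates a vortex. It is also perturbed by all other local operators allowed by $O(2)$ and by the lattice symmetries. Finite-size quantities are given by renormalized perturbation theory in these couplings. The couplings do not depend on the twists, because a twist can be removed locally by a symmetry.

This description is our only assumption. Proofs of some of its predictions have recently been announced [16], but we do not use them. We call the theory with only the couplings $K$ and $y$ the sine-Gordon theory.

On a cylinder with twist $\alpha$, the free field has states of spin charge $n\in Z$ and vorticity $w\in Z+\alpha/2\pi$. Their energies above the untwisted ground state are $2\pi X/L$, with

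$$X=\frac{Kn^2}{4\pi}+\frac{\pi w^2}{K} \tag{6}$$

plus a non-negative integer from the oscillators.

## 3 The sum rule and finite-size scaling at $T_c$

We first write $1-W$ as a sum of traces. Choose a primitive period $\vec\ell$ as the space direction, and let $R$ be the evolution operator along a second period. Let $\mathcal S$ be the space of $P$-even states of the periodic and the $P$-twisted systems taken together. In $\mathcal S$ the charge $n$ is even and $2w$ is an integer. The operator $Q=(-1)^{2w}$ equals $+1$ on the periodic states and $-1$ on the twisted ones.

Denote by $Z(g,h)$ the partition function with twist $g$ along $\vec\ell$ and $h$ along the second period. Inserting the projector $(1+P)/2$ gives

$$\begin{aligned}2\,\mathrm{Tr}_{\mathcal S}\,QR&=Z(1,1)+Z(1,P)-Z(P,1)-Z(P,P),\\ 2\,\mathrm{Tr}_{\mathcal S}\,CR&=Z(1,C)+Z(1,PC)+Z(P,C)+Z(P,PC).\end{aligned} \tag{7}$$

We add these equations for the three choices $\vec\ell=\vec\ell_1,\ \vec\ell_2,\ \vec\ell_1+\vec\ell_2$. A nontrivial homomorphism to $Z_2$ is trivial on exactly one of these three periods. In the first line, therefore, $Z$ occurs three times, and each of the three nontrivial $P$-twists has coefficient $1-1-1=-1$. The same remark, applied to $\chi$ modulo $\{1,P\}$, shows that each of the other twelve twists occurs exactly once in the second line. Subtracting and using (5),

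$$1-W=\frac1{2Z}\sum_{\vec\ell}\mathrm{Tr}_{\mathcal S}\,(Q-C)R . \tag{8}$$

We now show that on the critical trajectory $Q$ and $C$ are conjugate under a symmetry of $R$. Put $j=n/4+w$ and $\bar j=n/4-w$. At $K=\pi/2$, Eq. (6) reads $X=j^2+\bar j^2$. In $\mathcal S$ the numbers $j,\bar j$ are both integers or both half-integers.

The operators with $(j,\bar j)=(\pm1,0)$ and $(0,\pm1)$ are currents $J^\pm$ and $\bar J^\pm$. Together with the free currents $J^3,\bar J^3$, whose zero modes are $j,\bar j$, they generate two commuting $SU(2)$ current algebras of level one [8, 10]. The space $\mathcal S$ is the sum of two irreducible representations, built on the spins $(0,0)$ and $(\frac12,\frac12)$. The vortex operator is $V=J^+\bar J^-$, and we choose its sign so that $y>0$.

With $u=\pi/K-2$ and $v=4\pi y$ to leading order, the sine-Gordon Hamiltonian is

$$H=H_0-\frac1{2\pi}\int_0^L dx\,\big[u\,J^3\bar J^3+v\,(J^1\bar J^1+J^2\bar J^2)\big], \tag{9}$$

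and (1) becomes $du/dl=-v^2$, $dv/dl=-uv$.

For $u=v$ the interaction commutes with the $SU(2)$ generated by $\vec J_0+\vec{\bar J}_0$. It can be regularized, by point splitting for example, without breaking this symmetry. The line $u=v$ is then invariant under the flow to all orders. It runs into the origin, so it is the critical trajectory.

By definition,

$$Q=\exp\big[i\pi(J^3_0-\bar J^3_0)\big]. \tag{10}$$

The reflection $C$ reverses $J^3$ and $\bar J^3$. We choose the phase of $J^+$ so that $CJ^+C=J^-$, and that of $\bar J^-$ so that $V=J^+\bar J^-$. Since $CVC=V^\dagger$, it follows that $C\bar J^-C=\bar J^+$. Thus $C$ acts on both sets of currents as a rotation by $\pi$ about the first axis. By Schur's lemma,

$$C=\exp\big[i\pi(J^1_0-\bar J^1_0)\big] \tag{11}$$

up to one sign in each of the two representations.

Both signs are fixed by positivity. The periodic and the $P$-twisted transfer matrices have positive kernels. Their leading eigenvectors are therefore unique and positive, hence neutral and even under $C$. The first is the vacuum, on which the right side of (11) is $+1$. By (9) with $v>0$, the second is $|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle$. On the spin $(\frac12,\frac12)$ states the right side of (11) is $(i\sigma^x)\otimes(-i\sigma^x)=\sigma^x\otimes\sigma^x$, which again gives $+1$. So (11) holds as written.

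Let $U$ be the rotation generated by $J_0^2+\bar J_0^2$ which takes the third axis to the first. Then $UQU^{-1}=C$. For $u=v$ the operator $U$ commutes with $H$ and with the momentum, and hence with $R$. Every term in (8) therefore vanishes:

$$W=1\quad\text{on the critical trajectory, to all orders in }1/\ln L . \tag{12}$$

To locate $T_c$ with (12) we also need the slope of $W$. We evaluate (8) to first order in $u$ and $v$, where only the zero modes of the currents contribute. In the trace with $Q$ only $J_0^3\bar J_0^3$ survives, since the other terms change $j$. Rotating by $U$, we see that in the trace with $C$ only $J_0^1\bar J_0^1$ survives, and that it has the same value.

Let $\tau$ be the modulus of the torus and $\eta$ Dedekind's function. The terms with integer $j$ cancel in pairs. For the others, Jacobi's identity gives $\sum_{j\in Z+1/2}je^{i\pi j}e^{2\pi i\tau j^2}=i\eta(2\tau)^3$. Apart from the bulk factor common to all partition functions,

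$$\mathrm{Tr}_{\mathcal S}(Q-C)R=2\pi(u-v)\,\mathrm{Im}\,\tau\,\frac{|\eta(2\tau)|^6}{|\eta(\tau)|^2}. \tag{13}$$

For the square torus the three moduli are $i$, $i$ and $(1+i)/2$. We use $\eta(2i)=2^{-3/8}\eta(i)$ and $|\eta(\frac{1+i}2)|=2^{1/4}\eta(i)$. From (6), $Z=2\vartheta^2/\eta(i)^2$ with $\vartheta=\sum_ke^{-4\pi k^2}$. Together with (12) this gives

$$1-W=(u-v)\,[A+O(u,v)],\qquad A=\frac{\pi\eta(i)^6}{2\vartheta^2}\big(2^{-5/4}+2^{-3/2}\big)=0.2499\ldots \tag{14}$$

Near $T_c$ the invariant of the flow is $u^2-v^2\simeq4b^2(1-T/T_c)$, and $u+v\simeq2/\ln L$. Hence

$$\frac{\partial W}{\partial T}\Big|_{T_c}\simeq\frac{2Ab^2}{T_c}\ln L . \tag{15}$$

The root of $W(L,T)=1$ thus approaches $T_c$ at least as fast as $W(L,T_c)$ approaches 1.

There is a check which does not use $SU(2)$. On a long torus the leading terms of the sum rule require the $n=1$ level to equal the lowest level of the $C$-twisted system. By (6) the former is $\frac18-\frac u{16}$. The matrix element of $V$ in the $C$-twisted ground state is $4^{-2}$ [17], so the latter is $\frac18-\frac v{16}$. They agree exactly on the separatrix of (1).

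## 4 Finite-size scaling below $T_c$. The crossing angle

Let $X_0(\alpha)=Lf(\alpha)/2\pi$ and $X_2=L/2\pi\xi_2$. These are the lowest level with $n=0$ and twist $\alpha$, and the lowest level with $n=2$ and no twist. By (6) they tend to $\alpha^2/4\pi K_\infty$ and $K_\infty/\pi$, so at $L=\infty$ they cross at $\alpha=2K_\infty$.

At this twist each level of the sine-Gordon theory has an expansion

$$X=\frac{K_\infty}{\pi}+\sum_{k\ge1}c_k(D)\,\big(y_0L^{2-D}\big)^{2k}. \tag{16}$$

The amplitude $y_0$ depends on the model. The $c_k$ are universal Coulomb gas integrals, meromorphic in $D$. We shall show that every $c_k$ is the same for the two levels. Since the $c_k$ are universal, we may do this in any convenient lattice model.

Take hard-core particles at $x_1<\dots<x_m<x_1+N$ on a ring of $N=2M\ge4$ sites, and set $x_{k+m}=x_k+N$. A twist $\Phi$ means $\psi(x_2,\dots,x_m,x_1+N)=e^{i\Phi}\psi(x_1,\dots,x_m)$. Let $g_k=0$ if $x_{k+1}=x_k+1$, and $g_k=1$ otherwise. With $q=e^{i\alpha}$ and $0<\alpha<\pi$, define

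$$(h\psi)(x)=\sum_{k=1}^m g_k\big[(q+q^{-1})\psi(x)-\psi(x_k\to x_k+1)-\psi(x_{k+1}\to x_{k+1}-1)\big]. \tag{17}$$

This is the XXZ chain with anisotropy $-\cos\alpha$, whose long-distance behavior is known exactly [18]. For $m=M-S$ particles the scaled levels tend to

$$\frac{\alpha}{2\pi}S^2+\frac{\pi}{2\alpha}\Big(\nu+\frac{\Phi}{2\pi}\Big)^2,\qquad \nu\in Z, \tag{18}$$

plus non-negative integers. For $S=0$ their momentum tends to $\pi\nu+\Phi/2$. The chain is described by the sine-Gordon theory with

$$K_\infty=\alpha/2,\qquad n=2S,\qquad 2w=\nu+\Phi/2\pi,$$

together with further irrelevant operators. Its umklapp term is $V$, and the amplitude $y_0$, computed by Lukyanov, is nonzero for irrational $D$. Thus $X_2$ corresponds to $S=1$, $\Phi=0$, and $X_0(\alpha)$ corresponds to $S=0$, $\Phi=2\alpha$, $\nu=0$.

These two levels of the chain coincide at finite $N$. This is one of the degeneracies of Ref. [13], and we give a direct proof. For a periodic wave function $\psi$ of $M-1$ particles, put

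$$(F\psi)(x_1,\dots,x_M)=\sum_{k=1}^M t_k\psi_k,\qquad t_k=q^{x_k-2k}, \tag{19}$$

where $\psi_k$ is $\psi$ evaluated with $x_k$ omitted. Since $N=2M$, we have $t_{k+M}=t_k$. A cyclic relabeling of the particles multiplies the sum by $q^2$, so $F\psi$ has twist $\Phi=2\alpha$.

We compare the $k$-th terms of $hF\psi$ and $Fh\psi$. The gaps not adjacent to particle $k$ contribute equally to both. Let $\psi_k^+$ be $\psi_k$ with $x_{k-1}$ raised by one, and $\psi_k^-$ be $\psi_k$ with $x_{k+1}$ lowered by one. In $hF\psi$ the two adjacent gaps give

$$t_k\big[g_{k-1}(q\psi_k-\psi_k^+)+g_k(q^{-1}\psi_k-\psi_k^-)\big].$$

In $Fh\psi$ they merge into a single gap, which is never empty. It gives the same expression with both $g$'s replaced by 1. Hence

$$(Fh-hF)\psi=\sum_{k:\,g_k=0}\big[t_k(q^{-1}\psi_k-\psi_k^-)+t_{k+1}(q\psi_{k+1}-\psi_{k+1}^+)\big]. \tag{20}$$

If $g_k=0$, then $t_{k+1}=q^{-1}t_k$, $\psi_k^-=\psi_{k+1}$ and $\psi_{k+1}^+=\psi_k$. Every bracket vanishes, and $hF=Fh$.

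Now let $\psi$ be the ground state of $M-1$ particles, which is positive and translation invariant. At $x_k=2k$ all $t_k$ equal 1, so $F\psi\neq0$. Therefore $F\psi$ is an eigenvector with the same energy as $\psi$. Shifting all particles by one site multiplies it by $q$, so its momentum is $\alpha$ and $\nu$ is even. Its scaled energy tends to $\alpha/2\pi$. By (18) the only such state is the lowest one with $\nu=0$, which identifies it.

It remains to separate the series (16) from the other corrections in the chain. An operator of vorticity $w$ with $s$ derivatives contributes a factor

$$L^{2-w^2D-s}=L^{(2-D)w^2}\,L^{-(2w^2+s-2)} .$$

For every irrelevant operator other than $V$ and $V^\dagger$, the number $2w^2+s-2$ is a positive integer. When $D$ is irrational, a term containing such an operator cannot have the same power of $L$ as a term of (16). The exact equality of the two levels then forces the equality of each $c_k$, and by analyticity this extends to all $D$. In the sine-Gordon theory, therefore,

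$$X_0(2K_\infty)=X_2\quad\text{to all orders in the vortex fugacity.} \tag{21}$$

The first coefficient can be checked without the chain. For a state $(n,w)$ put $p=Dw+n/2$ and $\bar p=Dw-n/2$. Second-order perturbation theory, mapped from the cylinder to the plane and continued analytically in $D$, gives

$$c_1\propto\int d^2z\,\frac{|z|^{D-2}z^p\bar z^{\bar p}}{|1-z|^{2D}}=\pi\,\frac{\Gamma(1-D)}{\Gamma(D)}\,\frac{\Gamma(\frac D2+p)\,\Gamma(\frac D2-\bar p)}{\Gamma(1-\frac D2+p)\,\Gamma(1-\frac D2-\bar p)} . \tag{22}$$

The prefactor does not depend on the state. Our two states have $(p,\bar p)=(1,1)$ and $(1,-1)$. The ratio of their coefficients is

$$\frac{\Gamma(\frac D2-1)\,\Gamma(2-\frac D2)}{\Gamma(\frac D2+1)\,\Gamma(-\frac D2)}=1$$

for every $D$, in agreement with (21).

At fixed $T<T_c$ the slope $\partial X_0/\partial\alpha$ at the crossing tends to $1/\pi$. A small splitting of the two levels therefore shifts $\alpha_L$ by an amount of the same order.

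Near $T_c$ more care is needed. There $\delta=1-\alpha/\pi$ is small, and $V$ mixes the states with $w=\alpha/2\pi$ and $w=\alpha/2\pi-1$. To first order, (6) and (9) give

$$X_\pm=\tfrac12+\tfrac u4\pm\sqrt{\delta^2+v^2/4},\qquad X_2=\tfrac12-\tfrac u4,$$

where $X_-=X_0$. We write the crossing condition as

$$(X_+-X_2)(X_2-X_-)=\delta^2-\tfrac14(u^2-v^2)+\dots=0 . \tag{23}$$

Up to a sign, the left side is the characteristic polynomial of a $2\times2$ effective Hamiltonian, evaluated at $X_2$. It is therefore a power series in $\delta$ and all the couplings, and by the symmetry $C$ it is even in $\delta$. Its derivative with respect to $\delta^2$ is close to 1, so its root $\delta^2$ is a power series in the couplings.

By (21), the derivative of this root along the sine-Gordon flow vanishes at each order in $v$ for $u>0$. It therefore vanishes identically as a series in $u$ and $v$. In other words, the crossing measures the invariant of the flow to all orders. The response of $\cos\alpha_L=-\cos\pi\delta$ to the other couplings stays bounded as $T\to T_c$, which is why we state (3) for the cosine. If the root has $\delta^2<0$, the twist is complex and $\cos\alpha_L<-1$.

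## 5 The remaining corrections. Tilted lattices

We now restore the other irrelevant operators of the $x-y$ model. They must be invariant under $O(2)$, and their conformal spin must be a multiple of four. Total derivatives can be dropped.

In the neutral sector, each chirality has the following operators with up to four derivatives, modulo total derivatives:

$$1,\quad\partial\theta,\quad(\partial\theta)^2,\quad(\partial\theta)^3,\quad(\partial\theta)^4,\quad(\partial^2\theta)^2 .$$

In the vortex sector the first descendant of either chirality is a total derivative, so the next allowed operators have dimension $D+4\ge6$. Double vortices have dimension $4D\ge8$. Below dimension six there remain only

* (a) the scalar $(\partial\theta)^2(\bar\partial\theta)^2$;
* (b) the spin-four operators $\mathcal O+\bar{\mathcal O}$, with $\mathcal O=(\partial\theta)^4$ or $(\partial^2\theta)^2$.

All of these have dimension four. Their second-order effects, and all effects of the higher operators, are $O(L^{-4})$. We need therefore treat only (a) and (b), to first order in their couplings but to all orders in $y$.

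Operator (a) is the only scalar of its dimension. We may represent it by the determinant of the stress tensor of the sine-Gordon theory. On the critical trajectory the stress tensor is $SU(2)$ invariant, so the derivation of (12) is unchanged. On the cylinder we use Zamolodchikov's formula [19]. It states that this operator shifts a zero-momentum level $E(L)$ by a state-independent constant times $E\,\partial E/\partial L$. By (21) our two levels are the same function of $L$, so their shifts are equal. Thus (a) contributes to neither (2) nor (3).

In a frame aligned with $\vec\ell_1$, operator (b) becomes

$$\cos4\varphi\,(\mathcal O+\bar{\mathcal O})+i\sin4\varphi\,(\mathcal O-\bar{\mathcal O}). \tag{24}$$

The second term is odd under the reflection $\vec\ell_1\to-\vec\ell_1$, which is a symmetry of the sine-Gordon theory. This reflection preserves the square torus and all sixteen twists. It preserves the state $X_2$, and in combination with $C$ it preserves the states $X_\pm$. The second term therefore has no first-order effect. The first term contributes $O(|\cos4\varphi|L^{-2})$, and this completes the derivation of (2).

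On the cylinder there is one more cancellation. At $y=0$ the expectation value of $\mathcal O$ is an even polynomial in $p$, and that of $\bar{\mathcal O}$ is the same polynomial in $\bar p$. The states $(1,1)$ and $(1,-1)$ are therefore shifted equally. A splitting needs a vortex pair, which costs a further factor $L^{4-2D}$. This completes the derivation of (3).

The term in $\cos4\varphi$ can be suppressed by taking $\varphi$ close to $\pi/8$. Choose

$$(a_1,a_2)=(2,1),\ (5,2),\ (12,5),\ (29,12),\ (70,29),\dots \tag{25}$$

by iterating $(a_1,a_2)\to(2a_1+a_2,a_1)$. Each step reverses the sign of $a_1^2-2a_1a_2-a_2^2$, so this number is always $\pm1$. Then

$$|\cos4\varphi|=\frac{|a_1^2-2a_1a_2-a_2^2|\,(a_1^2+2a_1a_2-a_2^2)}{L^4}\le\frac{\sqrt2}{L^2}.$$

Let $T_L$ be the root near $T_c$ of either $W=1$ or $\alpha_L=\pi$. For the second criterion the level splitting is $(u-v)/2$, so its temperature derivative also grows as $\ln L$. On the lattices (25) we obtain

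$$T_L=T_c+O(L^{-4}),\qquad K_\infty(T)=\frac{\alpha_L}{2}+O(L^{-4})\quad(T<T_c). \tag{26}$$

The smallest systems can be solved in closed form with the Bessel functions $I_n$, and they provide a rough check. For $\vec\ell_1=(1,0)$ the torus has one spin, and the cylinder has eigenvalues $e^{\beta\cos\alpha}I_n(\beta)$. Thus

$$W=e^{-2\beta}\Big[\cosh^2\beta+2I_0(\beta)\cosh\beta+\tfrac12+\tfrac12I_0(2\beta)\Big],\qquad \cos\alpha_L=1+T\ln\frac{I_2(\beta)}{I_0(\beta)} . \tag{27}$$

For $\vec\ell_1=(1,1)$ the torus has two spins, and the cylinder has eigenvalues $I_n(2\beta\cos\frac\alpha2)$. Thus

$$W=\frac14+\frac{6I_0(2\beta)^2+9}{4I_0(4\beta)},\qquad I_0\Big(2\beta\cos\frac{\alpha_L}2\Big)=I_2(2\beta). \tag{28}$$

At $T=0.892943$ these formulas give $W=0.987$ and $W=1.021$, although $W$ ranges from $1/4$ to $4$ as the temperature varies. The crossing angles are listed in Table 1.

| $T$ | $\alpha_L/2$, $L=1$ | $\alpha_L/2$, $L=\sqrt2$ | $K_\infty$ from Ref. [2] |
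|---|---|---|---|
| 0.7407 | 0.933 | 1.000 | 0.98045(5) |
| 0.8333 | 1.112 | 1.266 | 1.2083(2) |
| 0.8547 | 1.162 | 1.370 | 1.2803(3) |

Table 1: The closed forms (27) and (28), compared with the extrapolated Monte Carlo values of Ref. [2].

In every case the two systems err in opposite directions, as one expects from $\cos4\varphi=\pm1$. They are much too small to test the exponent in (26).

## 6 Summary

We have found two finite-size quantities of the $x-y$ model in which the vortex corrections cancel to all orders. The condition $\langle2^{2-r_1-r_2}\rangle=1$ determines $T_c$. The condition $f(\alpha_L)=1/\xi_2$ determines the superfluid density of the infinite film below $T_c$. On the lattices (25) both converge as $L^{-4}$. This compares with $L^{4-2D}$ and inverse powers of $\ln L$ for the helicity modulus, and with $L^{-2}$ for level spectroscopy at $T_c$.

The sum rule needs only an ordinary periodic cluster simulation. Its estimator lies between $1/4$ and $4$, so its variance at $W=1$ is at most $9/4$. Up to logarithms, an accuracy $\varepsilon$ in $T_c$ then requires $L\sim\varepsilon^{-1/4}$ and about $\varepsilon^{-2}$ independent configurations. A truncated series in $1/\ln L$ requires a size exponential in a power of $1/\varepsilon$.

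The cluster formula (5) and the relation $hF=Fh$ are exact lattice identities. Equations (2), (3) and (26) are derived within the scaling description of section 2, and are not mathematically rigorous theorems about the lattice model. We have performed no simulations and give no new numerical value of $T_c$.

The derivation uses only $O(2)$ symmetry, positive ferromagnetic weights and the symmetry of the square lattice. It therefore applies also to films of fixed thickness $H\ll L$, with $K=T/(\Upsilon H)$. For such films large ratios $L/H$ are costly, so a rapidly convergent determination of $T_c(H)$ should be especially useful.
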